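# The average cost of barcode reduction: sharp bounds for Erdős–Rényi filtrations and smaller exponents for geometric filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the standard persistence algorithm on random filtrations with $n$ vertices. For Čech and Vietoris–Rips filtrations in degree $k$, we lower the best known bound on the expected cost from $O(n^{2k+3}+n^{k+4}\log^{2k}n)$ to $O(n^{k+4})$. For the Erdős–Rényi clique filtration in degree one, with ties broken at random, we determine the exact orders: the expected fill-in is $\Theta(n^3)$ and the expected cost is $\Theta(n^6)$.

## 1. Introduction

Order the simplices of the full complex on $[n]$ by a filtration. The degree-$k$ boundary matrix over $\mathbb F_2$ has the $k$-simplices as rows and the $(k+1)$-simplices as columns. The *pivot* of a nonzero column is its last nonzero row. The standard algorithm processes the columns from left to right. While the current column has the same pivot as an earlier column, it adds that column to the current one.

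Following Giunti, Houry, Kerber and Söls [GHKS], the *fill-in* is the number of nonzero entries of the final matrix. The *cost* is the sum, over all additions, of the number of nonzero entries in the column being added.

**Geometric models.** The points $X_1,\dots,X_n$ are independent and uniform in a unit cube $Q\subset\mathbb R^d$. A simplex $\sigma$ enters at time $\rho(\sigma)$, which is the radius of its smallest enclosing ball (Čech) or half its diameter (Rips). Ties are broken lexicographically by the indices of the points.

**Erdős–Rényi model.** Here $k=1$. The edges are ordered by independent uniform weights in $[0,1]$, and a triangle enters with its last edge. A tie-breaking rule is *oblivious* if it uses a total order on all triples that is independent of the weights. Examples are the lexicographic rule and *random tie-breaking*, where this order is uniformly random.

### Previous results

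To my knowledge, the best previous bounds in expectation are those of [GHKS]:

| Model | Fill-in | Cost |
|---|---|---|
| Čech and Rips, $k=1$ | $\Omega(n^2)$, $O(n^2\log^2n)$ | $O(n^5\log^2 n)$ |
| Čech and Rips, $k\ge2$ | $\Theta(n^{k+1})$ | $O(n^{2k+3})$ |
| Erdős–Rényi | $\Omega(n^2)$, $O(n^3\log n)$ | $O(n^6\log n)$ |

Their Erdős–Rényi experiments gave exponents $2.093$ for fill-in and $5.084$ for cost, which suggested that the upper bounds were far from tight.

Recent work concerns the worst case. Blaser, Høivik and Vågset [BHV] prove an $O_d(n^6)$ cost bound for degree-one Rips filtrations with distinct distances. Giunti and Wright [GW] attain cost $\Theta(n^7)$ using equal distances, and derive tail estimates from the bounds above.

### New results

**Theorem 1.** Fix $d,k\ge1$. In the Čech and Rips models, the expected fill-in is $\Theta(n^{k+1})$ and the expected cost is $O(n^{k+4})$. For $k=1$ this holds under every tie-breaking rule. In the Čech model with $k\ge d$, the expected cost is $O(n^{k+3}\log^{2k+1}n)$.

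**Theorem 2.** In the Erdős–Rényi model:

- (a) Under every tie-breaking rule, the expected fill-in is $O(n^3)$ and the expected cost is $O(n^6)$.
- (b) Under every oblivious rule, the expected fill-in is $\Theta(n^3)$ and the expected cost is $\Omega(n^{11/2})$.
- (c) Under random tie-breaking, the expected cost is $\Theta(n^6)$.

For $k\ge2$, Theorem 1 saves a factor $n^{k-1}$. Theorem 2 closes the Erdős–Rényi gap and shows that, for oblivious rules, the experimental exponents are not the asymptotic ones.

Three limitations should be noted. For Rips filtrations, [GHKS] first relabel the points by distance from the centre of the cube. For $k\ge2$ we omit this step and use the same tie-breaking as in their Čech model; the barcode is unaffected. We do not claim that the cost bound in Theorem 1 is tight. Finally, the Erdős–Rényi cost under lexicographic tie-breaking remains between $n^{11/2}$ and $n^6$.

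## 2. Preliminaries

We identify chains and cochains with their supports. "Whp" means with probability $1-o(1)$, and $n$ is always large.

For a pivot $\sigma$ of the final matrix, let $R^\sigma$ be the reduced column with that pivot, and let $\operatorname{col}(\sigma)$ be the simplex indexing this column. The nonzero reduced columns up to any position have distinct pivots and span the same space as the original columns up to that position. Hence:

**(F1)** A row $\sigma$ is a pivot if and only if it is the last simplex of some boundary $\partial V$. In that case $\operatorname{col}(\sigma)$ is the earliest possible last simplex of such a chain $V$, and $R^\sigma=\partial V$ for a chain attaining this minimum.

The vectors $R^\sigma$, together with the unit vectors of the non-pivot rows, form a triangular basis. Let $\phi^\sigma$ be the dual basis vector corresponding to $R^\sigma$. Then:

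**(F2)** We have $\phi^\sigma(\sigma)=1$. The cochain $\phi^\sigma$ vanishes on all rows before $\sigma$, and $\phi^\sigma(\partial\tau)=0$ for all $\tau<\operatorname{col}(\sigma)$.

Reducing a column $\tau$ expresses $\partial\tau$ as a sum of distinct vectors $R^\sigma$. So $R^\sigma$ is added to column $\tau$ exactly when $\phi^\sigma(\partial\tau)=1$ and $\tau\ne\operatorname{col}(\sigma)$. Writing $\delta$ for the coboundary, we obtain

$$\text{cost}=\sum_\sigma |R^\sigma|\,\bigl(|\delta\phi^\sigma|-1\bigr)\le\binom n{k+2}\cdot\text{fill-in}.\tag{1}$$

For a 1-cochain $\phi$ and a graph $H$, put
$$\|\phi\|_H=\min_{U\subset[n]}|(\phi+\delta U)\cap H|,\qquad \|\phi\|=\|\phi\|_{K_n}.$$
Here $\delta U$ is the cut defined by $U$. We use the coboundary expansion of the simplex [MW]:
$$|\delta\phi|\ge n\|\phi\|/3.\tag{2}$$
Indeed, for a vertex $v$ and $U=\{a:\phi(va)=1\}$, we have $\phi+\delta U=\{ab:vab\in\delta\phi\}$. Summing over $v$ gives (2).

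## 3. Proof of Theorem 1

The idea is that at large scales the reduction introduces only vertices of small index. Initial segments of the sample play the role of the nets in Sheehy's sparse filtrations [S].

### 3.1 Locality of reduced columns

A *block* consists of all simplices with a given entrance time $r>0$. Almost surely, each block has the form $\{\xi\cup\alpha:\alpha\in\Lambda\}$, where $\Lambda$ is a simplicial complex, including the empty simplex, on vertices outside $\xi$.

- For Čech, the simplices of the block share a smallest enclosing ball $B(x,r)$. The set $\xi$ consists of the sample points on its boundary, and $\Lambda$ is the full simplex on the points in its interior (see [BE]). Call this open ball the *core*.
- For Rips, $\xi$ is the unique edge of length $2r$, and $\Lambda$ is its link at time $r$. Let $x$ be its midpoint, and call $B(x,r/4)$ the *core*.

In both cases $x\in Q$, and all vertices of the block lie in $B(x,2r)$. Every sample point in the core is a cone point of $\Lambda$. For Rips this holds because all vertices of the block are within $\sqrt3\,r$ of $x$, and $\sqrt3+1/4<2$.

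For $\sigma$ in the block, let $z(\sigma)$ be the least index of a point in the core, or $\infty$ if there is none. If $z(\sigma)<\infty$, put
$$W(\sigma)=\sigma\cup\{v\le z(\sigma):X_v\in B(x,2r)\}.$$

**Lemma 3.** If $\sigma$ is a pivot and $z=z(\sigma)<\infty$, then every simplex of $R^\sigma$ is contained in $W(\sigma)$.

*Proof.* Order all subsets of $[n]$ by declaring $\alpha\prec\beta$ when $\min(\alpha\triangle\beta)\in\alpha$. On sets of equal size this is the lexicographic order, and adding an element makes a set earlier. Write $\alpha^-=\alpha\cap[z]$ and $\alpha^+=\alpha\setminus[z]$. Then $\alpha\preceq\beta$ implies $\alpha^-\preceq\beta^-$.

Identify the block simplex $\xi\cup\alpha$ with $\alpha$. The part of the boundary map that stays in the block is the augmented boundary map of $\Lambda$. Let $\sigma=\xi\cup\beta$. The part $y$ of $R^\sigma$ in the block is a cycle of $\Lambda$ with last simplex $\beta$. Since $z$ is a cone point, $y$ is the boundary in $\Lambda$ of
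$$\sum_{\beta'\in y,\ z\notin\beta'}(\beta'\cup\{z\}).$$
By (F1), $\operatorname{col}(\sigma)=\xi\cup\alpha$ lies in the block, and $\alpha\preceq\beta'\cup\{z\}$ for one of these $\beta'$. Therefore
$$\alpha^-\prec\beta^-.\tag{3}$$

We prove by induction over the columns of the block that $\alpha^+=\beta^+$, and that $R^\sigma$ is the boundary of a sum of block columns $\alpha'\preceq\alpha$ with $(\alpha')^+=\alpha^+$.

The working column initially has this form. Suppose it has this form at some stage. Its current pivot is not earlier than $\sigma$, so it is a block simplex $\beta'\succeq\beta$. It is a facet of one of the columns $\alpha'$, and by (3),
$$(\alpha')^-\preceq\alpha^-\prec\beta^-\preceq(\beta')^-.$$
The vertex removed from $\alpha'$ therefore lies in $[z]$, so $(\beta')^+=\alpha^+$. If $\beta'=\beta$, the reduction of this column is finished. Otherwise the algorithm adds the earlier column with pivot $\beta'$, which preserves the required form by induction.

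Thus every vertex occurring in $R^\sigma$ lies in $\sigma$ or is a vertex of the block with index at most $z$. ∎

### 3.2 Fill-in

For $x\in Q$ and $0<s\le\sqrt d$, the volume of $Q\cap B(x,s)$ is $\Theta(s^d)$. Condition on the points of a fixed $k$-simplex $\sigma$. Each other point that falls in $B(x,2r)$ falls in the core with probability bounded below by a positive constant. Hence, on the event $z(\sigma)<\infty$, the size of $W(\sigma)\setminus\sigma$ is bounded by a geometric random variable with constant parameter. By Lemma 3, the pivots with $z(\sigma)<\infty$ contribute $O(n^{k+1})$ to the expected fill-in.

The other pivots contribute at most
$$\Xi=\#\{(\sigma,\sigma'):\ z(\sigma)=\infty,\ \rho(\sigma')\le\rho(\sigma)\},$$
where $\sigma,\sigma'$ range over $k$-simplices.

For an integer $j\ge1$, consider the pairs with $j-1<n\rho(\sigma)^d\le j$ and $\rho(\sigma')\le\rho(\sigma)$. Both simplices have diameter at most $2(j/n)^{1/d}$. The expected number of disjoint such pairs is $O(n^{2k+2}(j/n)^{2k})=O(n^2j^{2k})$. Intersecting pairs with $u\le 2k+1$ vertices contribute $O(nj^{u-1})$. Given the points of a pair, the remaining points all miss the core with probability at most $\exp(-c(j-1))$, for a constant $c>0$. Summing over $j$ gives
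$$\mathbb E\,\Xi=O(n^2).\tag{4}$$
So the expected fill-in is $O(n^{k+1})$. It is also at least the rank of the matrix, which is $\binom{n-1}{k+1}$.

Now let $k=1$, with any tie-breaking rule. If $z(\sigma)<\infty$, then the block of the edge $\sigma$ contains a triangle. The first such triangle needs no reduction, so $|R^\sigma|=3$. The fill-in is thus at most $3\binom n2+\Xi$, and (1) and (4) give the claims for $k=1$.

### 3.3 Cost

For a large constant $C$, the following holds with probability $1-O(n^{-3k-4})$, simultaneously for all $m\le n$, $x\in Q$ and $s>0$:

> The ball $B(x,s)$ contains at most $C(ms^d+\log n)$ of the points $X_1,\dots,X_m$. It contains at least one of them if $s\le\sqrt d$ and $ms^d\ge C\log n$.

To see this, for each $m$ apply Chernoff's bound to the cells of a grid with cell volume of order $\min(1,C'\log n/m)$, where $C'$ is large. The cost is always $O(n^{3k+4})$, so we may assume this event.

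Put $m(r)=\min\{n,\lceil C(4/r)^d\log n\rceil\}$. This function is nonincreasing, and $m(r)r^d=O(\log n)$ for $r\le\sqrt d$. If $z(\sigma)=\infty$, then $m(\rho(\sigma))=n$. Otherwise $z(\sigma)\le m(\rho(\sigma))$, so $|W(\sigma)|=O(\log n)$ and $|R^\sigma|=O(\log^{k+1}n)$.

For a column $\tau$, define a set of rows
$$\mathcal A_\tau=\{\sigma:\ \sigma\subset\tau\cup[m(\rho(\sigma))]\}.$$
It contains $\partial\tau$. If $\sigma\in\mathcal A_\tau$ is a pivot and $\sigma'\in R^\sigma$, then Lemma 3 and the preceding paragraph give
$$\sigma'\subset\sigma\cup[m(\rho(\sigma))]\subset\tau\cup[m(\rho(\sigma'))].$$
So the working column stays inside $\mathcal A_\tau$ throughout the reduction of $\tau$.

Suppose $\sigma\in\mathcal A_\tau$ is not a face of $\tau$, and let $v=\max(\sigma\setminus\tau)$. Then $v\rho(\sigma)^d=O(\log n)$. All vertices of $\sigma\setminus\tau$ therefore lie among the $O(\log n)$ points of index at most $v$ within distance $O((\log n/v)^{1/d})$ of $X_v$. Summing over $v$ gives $|\mathcal A_\tau|=O(n\log^kn)$.

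Each reduced column is added to $\tau$ at most once. Hence
$$\text{cost}\le\binom n{k+2}\bigl(O(n\log^{2k+1}n)+\Xi\bigr),\tag{5}$$
and (4) gives expected cost $O(n^{k+4})$.

Finally, consider the Čech model with $k\ge d$. If $z(\sigma)=\infty$, then $\sigma$ is a maximal simplex at time $\rho(\sigma)$. A cycle containing it would not be a boundary at that time. But by the nerve theorem the complex is homotopy equivalent to an open subset of $\mathbb R^d$, so it has no homology in degree $k$. Thus $\sigma$ is not a pivot, and $\Xi$ can be dropped from (5). This proves Theorem 1. ∎

## 4. The Erdős–Rényi upper bound

From now on $N=n^{3/2}$, and $G(p)$ is the graph of edges with weight at most $p$.

Call an edge *bare* if its ends have no common neighbour when it appears. If $ab$ is not bare and $abv$ is the first triangle containing it, then that column needs no reduction:
$$R^{ab}=\partial(abv).\tag{6}$$
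This is the usual apparent-pair observation; see [B] and [BHV, Lemma 3.1].

Given that an edge has weight $p$, it is bare with probability $(1-p^2)^{n-2}$. This event is independent of the weights of the edges disjoint from it. The size of a reduced column is at most the position of its pivot, so
$$\mathbb E[\text{fill-in}]\le3\binom n2+\binom n2\int_0^1(2n+n^2p)\exp(-(n-2)p^2)\,dp=O(n^3).$$
With (1), this proves Theorem 2(a). The same computation shows that the expected number of bare edges is $O(N)$.

For the lower bounds, we first show that 2-chains with small boundary are either small or large, with a gap in between (Section 5). We then show that the first large one produces a dense reduced column (Section 6). Finally, we show that these dense columns are used $\Omega(n^3)$ times each (Section 7).

## 5. A gap in the sizes of relative cycles

Put $p_1=2/\sqrt n$ and $G=G(p_1)$. Let $t(e)$ be the number of triangles of $G$ on the edge $e$. The *incidence graph* of $G$ is the bipartite graph joining each triangle to its three edges. Whp the following hold.

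- **(G1)** $G$ has $(1+o(1))N$ edges, $(4/3+o(1))N$ triangles and maximum degree at most $3\sqrt n$. Also $\sum_{e\in G}t(e)^3=O(N)$.
- **(G2)** For fixed $\beta>0$, every set of at most $\beta n$ vertices spans at most $2\beta^2N$ edges.
- **(G3)** Every subset $A$ of the neighbourhood of a vertex spans at most $20|A|$ edges.
- **(G4)** The incidence graph has $o(N)$ cycles of any fixed length.

Properties (G1) and (G2) follow from Chernoff's bound and the standard concentration of subgraph counts [JŁR]. Note that $\sum t(e)^3$ is a linear combination of the counts of books with at most three pages.

For (G3), the union bound over sets of size $j\le3\sqrt n$ gives
$$\sum_j n\binom njp_1^j\Bigl(\frac{\mathrm e j}{20\sqrt n}\Bigr)^{20j}\le\sum_j n\Bigl(\frac{\mathrm e j}{20\sqrt n}\Bigr)^{19j}=o(1).$$

For (G4), insert the triangles of an incidence cycle in order. After the first triangle, each new vertex brings two new edges. So if their union has $u$ vertices, it has at least $2u-3$ edges. In the case of equality, the union is built from a triangle by repeatedly joining a new vertex to both ends of an edge, and its incidence graph is a tree. There are therefore at least $2u-2$ edges, and the expected number of copies is $O(n)$.

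**Lemma 4.** There are constants $0<\gamma<\varepsilon<1/100$ such that whp no set $V$ of triangles of $G$ satisfies
$$\varepsilon N\le|V|\le5\varepsilon N\quad\text{and}\quad|\partial V|\le\gamma N.$$

Related dichotomies between small and large cycles are known for random complexes with independent triangles [ALŁM, DGK].

*Proof.* Set $\theta=10^{-6}$ and $L=\theta^{-2}$. We choose $\varepsilon$ small, and then $\gamma$ small in terms of $\varepsilon$. Implied constants in this proof are absolute. Put $\lambda=\varepsilon^{1/10}$ and $\ell=15\varepsilon N$.

Assume (G1)–(G4), and suppose $V$ exists. Let $m=|V|$, and let $F$ be the union of the edges of its triangles, so $|F|\le3m\le\ell$. We will find a subgraph of $F$ that is unlikely to occur in $G$.

*Step 1: many edges are opposite a vertex of low degree.* Call a vertex *light* if its degree in $F$ is at most $\lambda\sqrt n$. At most $30\varepsilon^{0.9}n$ vertices are not light. By (G2), they span $O(\varepsilon^{1.8}N)$ edges. By (G1) and Hölder's inequality, these edges lie in $O(\varepsilon^{1.2}N)\le m/2$ triangles. So at least $m/2$ triangles of $V$ have two light vertices.

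Call an edge *useful* if it is opposite a light vertex in some triangle of $V$, and fix one such triangle for it. If $vab\in V$ and $a,b$ are light, then $va$ and $vb$ are useful. Apply (G3), at each $v$, to the neighbours joined to $v$ by useful edges. This shows that there are at least $m/80$ useful edges.

*Step 2: random deletion.* The *classes* of a graph are the equivalence classes of its edges generated by lying in a common triangle. Delete each edge of $F$ independently with probability $\theta$. Let $F_1$ be the remaining graph, and let $K$ be its number of classes. Let $Y$ count the deleted useful edges whose chosen triangle keeps its other two edges. Then $\mathbb EY\ge\theta m/160$.

To bound $\mathbb EK$, pair up the triangles of $V$ around each edge, leaving one unpaired exactly when the edge lies in $\partial V$. The pairs form a graph $\Gamma$ on $V$ of maximum degree three. At most $\gamma N$ of its vertices have smaller degree.

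Call a triangle of $V$ *nice* if every triangle within $\Gamma$-distance $L+1$ of it has degree three and lies on no incidence cycle of length at most $2^{L+4}$. By (G4), all but $O(\gamma N)$ triangles of $V$ are nice.

Let $e$ be an edge of a nice triangle. The triangles within $\Gamma$-distance $L+1$ of that triangle, together with their edges, have an acyclic incidence graph. Hence two disjoint binary trees of triangles, each with $L$ levels, grow from $e$. Each of their triangles introduces two new edges.

In one such tree, let $q_j$ be the probability that there is no path of $j$ triangles from the root with all their new edges surviving. Then $q_0=0$ and $q_{j+1}\le2\theta+q_j^2$, so $q_j\le4\theta$. Given that $e$ survives, its class therefore has fewer than $L$ edges with probability at most $16\theta^2$. Since $K$ is the sum over $e\in F_1$ of the reciprocal of the size of its class,
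$$\mathbb EK\le3m(16\theta^2+1/L)+O(\gamma N)\le60\theta^2m.$$
It follows that $\mathbb E[Y-20K]\ge\theta m/320$.

So, for some integer $b$ with $\theta\varepsilon N/320\le b\le\ell$, the graph $G$ contains:

- a graph $F_1$ with at most $\ell$ edges, at most $b/20$ classes and maximum degree at most $3\sqrt n$;
- $b$ further edges, each joining two $F_1$-neighbours of a vertex of $F_1$-degree at most $\lambda\sqrt n$.

*Step 3: first moment.* We bound the expected number of these structures by counting them with weight $p_1$ per edge.

To encode $F_1$, first list one edge from each class, in a canonical order. These choices have total weight at most
$$\sum_{a\le b/20}N^a/a!\le(20\mathrm eN/b)^{b/20}.$$
Now scan the list. For each triangle of $F_1$ on the current edge that has unlisted edges, append those edges. Such a step appends two edges, with at most $n$ choices, or one edge, with at most $6\sqrt n$ choices. Its total weight is at most $np_1^2+6\sqrt n\,p_1=16$.

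There are at most $\ell$ steps. The positions of their current edges form a nondecreasing sequence, for which there are at most $4^\ell$ possibilities. Given $F_1$, there are at most $\ell\lambda\sqrt n$ candidates for the further edges. Since $\ell/b=O(1)$ and $N/b=O(1/\varepsilon)$, the expected number of structures is at most
$$(20\mathrm eN/b)^{b/20}\,64^\ell\,(2\mathrm e\lambda\ell/b)^b\le\bigl(O(\varepsilon^{1/20})\bigr)^b\le2^{-b}.$$
The sum over $b$ is $o(1)$. ∎

## 6. Dense reduced columns

Condition on the order of triples used by the oblivious rule. No constant below depends on this order.

Put $p_0=\gamma/\sqrt n$ and $E_0=G(p_0)$. Call the weighted graph $G$ *admissible* if it satisfies the conclusion of Lemma 4 and $|E_0|\le\gamma N$. This holds whp.

Suppose $G$ is admissible, and let $S\subset G$ have at most $\gamma N$ edges. An *$S$-cycle* is a set $V$ of triangles of $G$ with $\partial V\subset S$. It is either *small*, with $|V|<\varepsilon N$, or *large*, with $|V|>5\varepsilon N$.

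Because of this gap, the small $S$-cycles form a vector space. Their union has fewer than $2\varepsilon N$ triangles, since a uniformly random element of the space contains each triangle of the union with probability $1/2$.

Let $f(S)$ be the earliest triangle that is the last triangle of a large $S$-cycle, or $\infty$ if there is none. Enlarging $S$ cannot make $f(S)$ later. Define the set of *critical edges*
$$\operatorname{Cr}(S)=\{e\in S:f(S-e)>f(S)\}.$$
When $f(S)<\infty$, these are the edges that lie in the boundary of every large $S$-cycle ending at $f(S)$. If $G$ is not admissible, put $\operatorname{Cr}(S)=\emptyset$.

**Lemma 5.** Let $S\subset E_0$ be an initial segment of the edge order whose last edge $\sigma$ is critical. Then $\sigma$ is a pivot, $\operatorname{col}(\sigma)=f(S)$, and $R^\sigma\supset\operatorname{Cr}(S)$.

*Proof.* Consider only chains of triangles up to $f(S)$. Every large $S$-cycle among them has $\sigma$ in its boundary. No small one does, because adding it to a large one gives another large one. So the chains whose boundary has last edge $\sigma$ are exactly the large $S$-cycles. Now apply (F1). ∎

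The next proof is a local modification argument in the style of Aizenman and Grimmett [AG].

**Lemma 6.** Uniformly for $p\in[p_0/2,p_0]$, we have $\mathbb E|\operatorname{Cr}(G(p))|=\Omega(N)$.

*Proof.* Let $M$ be a large constant. For a pair of vertices $e$, let $J(e)$ be the set of edges of $G$ on paths of length two between its ends. Let $B_e$ be the event that $G-e$ has maximum degree at most $3\sqrt n$, that $|J(e)|\le2M$, and that some nonempty $I\subset J(e)$ has the following property:

> $(*)$ Deleting $e$ and giving the edges of $I$ arbitrary generic weights in $[0,p]$ produces a weighted graph in which $I\subset\operatorname{Cr}(G(p))$.

The event $B_e$ is independent of the weight of $e$.

*Many edges of $G$ satisfy $B_e$.* Whp $G$ is admissible, satisfies (G1), and has $|E_0|\le\gamma N-2M$. Assume this, and put $S=G(p)$.

By (G1), the space of 2-cycles has dimension at least $N/4>2\varepsilon N$, so they cannot all be small. Thus $\tau=f(S)$ is a triangle. Let $e^*$ be its last edge, and let $V$ be a large $S$-cycle ending at $\tau$.

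The sum of two such cycles omits $\tau$, so it is small. Hence at least $3\varepsilon N$ triangles belong to every large $S$-cycle ending at $\tau$. Call them *forced*. By (G1), only $O(N/M^2)\le\varepsilon N$ triangles have an edge $e$ with $t(e)>M$. So at least $\varepsilon N/M$ edges $e$ lie in a forced triangle, satisfy $t(e)\le M$, and share no vertex with $e^*$.

Fix such an edge $e$, and let $\mathcal P$ be the set of triangles up to $\tau$ that do not contain $e$. It carries no large $(S-e)$-cycle, because it omits a forced triangle.

Let $J'\subset J(e)$ consist of the other edges of the triangles of $V$ containing $e$. They all precede $e^*$. Removing these at most $M$ triangles from $V$ gives an $((S-e)\cup J')$-cycle in $\mathcal P$, which is large by Lemma 4. Choose a minimal $I\subset J'$ such that $\mathcal P$ carries a large $((S-e)\cup I)$-cycle. Then $I$ is nonempty and disjoint from $S$.

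Delete $e$ and lower the weights of $I$ into $[0,p]$. The graph remains admissible. The set of edges preceding $e^*$ changes only by the loss of $e$, so $\mathcal P$ is an initial segment of the new triangle order. The new $G(p)$ is $(S-e)\cup I$, and the minimality of $I$ gives $(*)$. So $B_e$ holds.

*Counting.* By independence,
$$\mathbb E\#\{e\notin G:B_e\}=\frac{1-p_1}{p_1}\,\mathbb E\#\{e\in G:B_e\}=\Omega(n^2).$$

Condition on the unweighted graph $G$. Its weights are then independent and uniform in $[0,p_1]$. Let $e\notin G$. For fixed $I$, property $(*)$ does not depend on the weights of $I$. These weights all lie in $[0,p]$ with probability at least $(\gamma/4)^{|I|}$. Summing over the at most $2^{2M}$ possible sets $I$ gives
$$\mathbb P(B_e\mid G)\le O(1)\sum_{g\in J(e)}\mathbb P\bigl(g\in\operatorname{Cr}(G(p))\mid G\bigr).$$
The left side is zero unless $G$ has maximum degree at most $3\sqrt n$. In that case each $g$ belongs to $J(e)$ for at most $6\sqrt n$ pairs $e$. Summing over $e\notin G$ and taking expectations gives $\sqrt n\,\mathbb E|\operatorname{Cr}(G(p))|=\Omega(n^2)$. ∎

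**Proposition 7.** There is $c>0$ such that, with probability at least $c$, at least $cN$ pivots $\sigma\in E_0$ satisfy
$$|R^\sigma|\ge cN\quad\text{and}\quad\|\phi^\sigma\|_{E_0}\ge cN.$$

*Proof.* Let $\mathcal F$ record the set $E_0$ and the weights of all other edges. Whp $G$ is admissible, $m:=|E_0|=(\gamma/2+o(1))N$, and $E_0$ has fewer than $\varepsilon N$ triangles. These properties depend only on $\mathcal F$. They imply that every large cycle ends at a triangle not contained in $E_0$. So $\mathcal F$ determines $f$ on the subsets of $E_0$.

Given $\mathcal F$, the order $e_1,\dots,e_m$ of $E_0$ is uniform. Put $S_i=\{e_1,\dots,e_i\}$. Since $\int_0^1\mathbb P(\operatorname{Bin}(m,x)=i)\,dx=1/(m+1)$,
$$\frac1{m+1}\sum_{i=1}^m\mathbb E\bigl[|\operatorname{Cr}(S_i)|\bigm|\mathcal F\bigr]=\frac1{p_0}\int_0^{p_0}\mathbb E\bigl[|\operatorname{Cr}(G(p))|\bigm|\mathcal F\bigr]\,dp.$$
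This quantity is at most $\gamma N$, and by Lemma 6 its mean is $\Omega(N)$. So there is a constant $a>0$ such that, with probability $\Omega(1)$, the data $\mathcal F$ have the properties above and
$$\sum_i\mathbb E\bigl[|\operatorname{Cr}(S_i)|\bigm|\mathcal F\bigr]\ge3am^2.$$
Condition on such an $\mathcal F$.

*Step 1: many dense columns.* Call a pair $(\sigma,S)$ *rich* if $\sigma\in\operatorname{Cr}(S)$ and $|\operatorname{Cr}(S)|\ge am$. Given $S_i$, the edge $e_i$ is uniform in $S_i$. Therefore
$$\mathbb P\bigl((e_i,S_i)\text{ is rich}\bigr)\ge\frac{\mathbb E|\operatorname{Cr}(S_i)|-am}{m}.$$
The expected number of rich pairs $(e_i,S_i)$ is thus at least $2am$.

*Step 2: few have a sparse dual cochain.* Let $h$ be a large integer constant, and put $\eta=h^{-3}$. Call a rich pair $(\sigma,S)$ *thin* if it has a *witness*, meaning a cochain $\phi$ with
$$\phi\cap S=\{\sigma\},\qquad\phi(\partial\tau)=0\ \text{ for all }\tau<f(S),\qquad|\phi\cap E_0|\le\eta m.$$

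To count thin pairs, take another uniform ordering $g_1,\dots,g_m$ of $E_0$, and put $T_i=\{g_1,\dots,g_i\}$. For each $i$, the pair $(g_1,T_i)$ has the same law as $(e_i,S_i)$. *Mark* the index $i$ if $(g_1,T_i)$ is thin and $g_i\in\operatorname{Cr}(T_i)$. Given $(g_1,T_i)$, the edge $g_i$ is uniform in $T_i-g_1$, so
$$\mathbb P(i\text{ is marked})\ge\tfrac a2\,\mathbb P\bigl((e_i,S_i)\text{ is thin}\bigr).\tag{7}$$

Suppose $i<j$ are both marked, and let $\phi$ be any witness for $(g_1,T_i)$. Then $f(T_j)<f(T_{j-1})\le f(T_i)$. A large $T_j$-cycle $V$ ending at $f(T_j)$ therefore satisfies $\phi(\partial V)=0$. But $g_1\in\partial V$, so $\phi$ must contain an edge of $T_j\setminus T_i$.

Given a thin pair $(g_1,T_i)$ with $i\le m-m/h$, a fixed witness contains one of the next $h$ edges with probability at most $h^2\eta=1/h$. Also, at most $m/h+1$ marked indices are not followed by another within $h$ steps. Allowing for the indices $i>m-m/h$, the expected number of marked indices is at most $3m/h+2$. By (7), for large $h$ the expected number of thin pairs $(e_i,S_i)$ is at most $am$.

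Hence, with probability at least $a/2$, at least $am/2$ pairs $(e_i,S_i)$ are rich and not thin. Let $\sigma=e_i$ for such a pair. Lemma 5 gives $|R^\sigma|\ge am$. By Lemma 5 and (F2), $\phi^\sigma$ satisfies the first two conditions for a witness. So $|\phi^\sigma\cap E_0|>\eta m$. Moreover $i\ge am$, so $\phi^\sigma$ vanishes on the first $\lceil am\rceil-1$ edges.

*Step 3: distance from cuts.* Return to the unconditioned measure. By Chernoff's bound, the following hold whp. The graph $E_0$ has maximum degree at most $3\sqrt n$. The graph $G(ap_0/2)$ has fewer than $am-1$ edges, and it has $\Omega(N)$ edges in every cut $\delta U$ with
$$\eta m/(6\sqrt n)\le|U|\le n/2.$$

For $U$ in this range, those $\Omega(N)$ edges all lie in $\phi^\sigma+\delta U$. For smaller $U$, we have $|\delta U\cap E_0|\le\eta m/2$, so $|(\phi^\sigma+\delta U)\cap E_0|\ge\eta m/2$. Since $U$ and its complement define the same cut, $\|\phi^\sigma\|_{E_0}=\Omega(N)$. ∎

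**Proof of Theorem 2(b).** On the event in Proposition 7, the fill-in is at least $c^2N^2=c^2n^3$. By (1) and (2), the cost is at least $c^2N^2(cnN/3-1)=\Omega(n^{11/2})$. ∎

## 7. Dense columns are used by a constant fraction of all triangles

**Proposition 8.** Use random tie-breaking. For every $c>0$ there is $c'>0$ such that, with probability at least $1-c/2$, every pivot $\sigma\in E_0$ with $\|\phi^\sigma\|_{E_0}\ge cN$ satisfies $\|\phi^\sigma\|\ge c'n^2$.

*Proof.* Let $G_j$ consist of the first $j$ edges, and let $t_j(ab)$ be the number of common neighbours of $a,b$ in $G_j$. Generate the tie-breaking order by independent priorities, revealed as the triangles appear. Given the past, the next edge $ab$ is uniform among the missing edges. If it is not bare, the third vertex $v$ of its first triangle is uniform among the common neighbours of $a$ and $b$.

Put
$$\kappa=10^{-3},\qquad\mu=\kappa^3/20,\qquad j_0=\lceil TN\rceil,\qquad j_1=\Bigl\lfloor\frac\kappa{10}\binom n2\Bigr\rfloor,$$
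where $T$ is a large constant depending on $c$. Whp $E_0\subset G_{j_0}$.

*Step 1: typical graphs.* With $p=j/\binom n2$, call $G_j$ *typical* if:

- **(T1)** all degrees lie in $(1\pm\kappa)np$, and $t_j(ab)\le\kappa np$ for all pairs $ab$;
- **(T2)** every set $U$ of at most $\kappa^2n/10$ vertices spans at most $\kappa^2np|U|$ edges;
- **(T3)** the values $t_j(ab)$ exceeding $(1+\kappa)np^2$ have sum at most $n^2$.

For large $T$, all $G_j$ with $j_0\le j\le j_1$ are typical with probability at least $1-c/8$. Indeed, binomial tail bounds and a union bound show that (T1) and (T2) fail in $G(p)$ with probability $\exp(-\Omega(\sqrt n))$. Conditioning on having exactly $j$ edges costs a factor of at most $n^2$.

For (T3), use the grid $q=(1+\kappa/10)^l\,j_0/\binom n2$, $l\ge0$. Whp each $G_j$ is contained in $G(q)$ for a grid point $q\le(1+\kappa/10)^2p$. For this point, $(1+\kappa)np^2\ge(1+\kappa/2)nq^2$. If $Z\sim\operatorname{Bin}(n-2,q^2)$, then
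$$\mathbb E\bigl[Z\,\mathbf 1\{Z>(1+\kappa/2)nq^2\}\bigr]=O\bigl(\exp(-\Omega(nq^2))\bigr).$$
Apply Markov's inequality and sum over the grid. Since $nq^2\ge4T^2$ and $nq^2$ grows geometrically, the sum tends to zero as $T\to\infty$.

*Step 2: a counting estimate.* Let $j_0\le i\le j\le(1+\kappa)i$, with $G_i$ and $G_j$ typical. Suppose $B\subset G_i$ satisfies
$$cN\le|B|\le2\mu i,\qquad|B|\le(1+\kappa)\|B\|_{G_i}.$$
Let $s(ab)$ count the paths $avb$ in $G_i$ with exactly one edge in $B$. We claim that
$$\binom n2^{-1}\sum_{ab\notin G_j}\frac{s(ab)}{t_j(ab)}\ge1.2\,\frac{|B|}{i},\tag{8}$$
where $0/0=0$.

Put $p=i/\binom n2$ and $\Delta=np$. Write $\deg$ for degrees in $G_i$, and define
$$H=\{v:\deg_Bv>\kappa\Delta\},\qquad H'=\{v:\deg_Bv>\tfrac34\deg v\}\subset H.$$
We have $|H|\le2|B|/(\kappa\Delta)\le\kappa^2n/10$. By (T2), $H$ spans at most $2\kappa|B|$ edges. Hence $\sum_{v\notin H}\deg_Bv\ge(1-2\kappa)|B|$.

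Adding the cut $\delta H'\cap G_i$ to $B$ reduces its size by at most $\kappa|B|$. Accounting for the edges inside $H'$, we get
$$\tfrac23\sum_{v\in H'}\deg_Bv\le\sum_{v\in H'}(2\deg_Bv-\deg v)\le\kappa|B|+4\kappa|B|.$$
So $\sum_{v\notin H'}\deg_Bv\ge(2-8\kappa)|B|$.

The difference $\deg v-\deg_Bv$ is at least $(1-2\kappa)\Delta$ outside $H$, and at least a quarter of that outside $H'$. Therefore
$$\sum_{ab}s(ab)=\sum_v\deg_Bv\,(\deg v-\deg_Bv)\ge(1-2\kappa)\Bigl(\frac{2-8\kappa}4+\frac{3(1-2\kappa)}4\Bigr)\Delta|B|\ge1.24\,\Delta|B|.$$

By (T1), the pairs $ab\in G_j$ contribute at most $2\kappa(1+\kappa)\Delta|B|$ to this sum. The exceptional pairs in (T3) for $G_j$ contribute at most $n^2$. This is at most $\kappa\Delta|B|$ for large $T$, because $\Delta|B|\ge2cTn^2$. The remaining pairs contribute at least $1.23\,\Delta|B|$ and have $t_j(ab)\le(1+\kappa)^3np^2$. This proves (8).

*Step 3: removing the dependence on the future.* The cochain $\phi^\sigma$ depends on the whole filtration, so we place it in a family of cochains that depend only on the past.

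By Section 4 and Markov's inequality, there is a constant $C_0$ such that, with probability at least $1-c/8$, at most $C_0N$ edges are bare. For each bit string $x$ of length $j_0+\lceil C_0N\rceil$, define a cochain $\phi_x$ as the edges appear. The first $j_0$ edges and all later bare edges receive successive bits of $x$, or zero once the bits run out. Every other edge $ab$, with first triangle $abv$, receives the value
$$\phi_x(ab)=\phi_x(av)+\phi_x(vb).\tag{9}$$
By (6) and duality, $\phi^\sigma$ obeys (9) whenever $\sigma\in G_{j_0}$. So if at most $C_0N$ edges are bare, each such $\phi^\sigma$ equals some $\phi_x$.

*Step 4: growth.* Fix $x$, and put $D_j=\|\phi_x\|_{G_j}$. This sequence is nondecreasing. Starting from $j_0$, divide time into rounds from $i$ to $i'=\lfloor(1+\kappa)i\rfloor$, for as long as $i'\le j_1$. There are $O(\log n)$ rounds. Say that a round *fails* if all its graphs are typical,
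$$cN\le D_i\le\mu i,\qquad\text{and}\qquad D_{i'}<(1+\kappa)D_i.$$

Condition on the history up to time $i$, with $G_i$ typical and $cN\le D_i\le\mu i$. Fix $U\subset[n]$, and put $\psi=\phi_x+\delta U$ and $B=\psi\cap G_i$. If $|B|\ge(1+\kappa)D_i$, this $U$ cannot cause a failure. Otherwise Step 2 applies to $B$.

The cochain $\psi$ also obeys (9). So by (8), while the graphs remain typical, each new edge of the round belongs to $\psi$ with conditional probability at least $1.2|B|/i$. Compare with a binomial variable having $\lfloor\kappa i\rfloor$ trials. The probability that the graphs remain typical and fewer than $\kappa|B|$ new edges belong to $\psi$ is $\exp(-\Omega(N))$. A union bound over the $2^n$ sets $U$ shows that the round fails with conditional probability at most $\exp(-c_1N)$, for a constant $c_1>0$.

For any constant integer $A$, the probability of at least $A$ failures is therefore at most $O(\log n)^A\exp(-c_1AN)$. There are only $2^{O(N)}$ strings $x$. So for a sufficiently large $A$, whp every string has fewer than $A$ failures.

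The good events above hold together with probability at least $1-c/2$. Assume them, and consider $\phi^\sigma=\phi_x$ with $\|\phi^\sigma\|_{E_0}\ge cN$. Then $D_{j_0}\ge cN$.

In any round, the ratio $D_i/i$ decreases by a factor of at most $1+\kappa$. It does not decrease in a non-failing round that starts with $D_i/i\le\mu$. At the end of the last round, therefore,
$$D_i/i\ge\min\{\mu,\ cN/j_0\}\,(1+\kappa)^{-A-1}=\Omega(1).$$
At that time $i=\Omega(n^2)$, so $\|\phi^\sigma\|\ge D_i=\Omega(n^2)$. ∎

**Proof of Theorem 2(c).** Take $c$ from Proposition 7. With probability at least $c/2$, the conclusions of Propositions 7 and 8 both hold. Then (1) and (2) give
$$\text{cost}\ge cN\cdot cN\cdot(c'n^3/3-1)=\Omega(n^6).$$
Theorem 2(a) gives the matching upper bound. ∎
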